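\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lf}{\left\lfloor}
\newcommand{\rf}{\right\rfloor}

\begin{document}

\title{Absolutely normal numbers of Champernowne type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that concatenating the $q$-ary expansions of the values of a function at the primes, or at the positive integers, can produce a number that is normal in every base. This happens for almost all entire functions in a wide class of small logarithmic order, and for almost all products of $\exp((\log x)^\gamma)$, $1<\gamma<3/2$, with a pseudo-polynomial having sufficiently many positive terms. For pseudo-polynomials of fixed degree we obtain an approximate version.
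\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\geq2$ and a real $\theta\in[0,1)$. A given block of $\ell$ digits starts at position $m+1$ of the $b$-ary expansion of $\theta$ exactly when the fractional part $\{b^m\theta\}$ lies in a certain interval of length $b^{-\ell}$. The frequencies of all blocks are therefore controlled by the discrepancy
\[
\mathcal R_N(\theta,b)=\sup_{I}\left|\frac{\#\{0\leq m<N\colon\{b^m\theta\}\in I\}}{N}-|I|\right|,
\]
where $I$ runs over the subintervals of $[0,1)$. The number $\theta$ is normal in base $b$ if and only if $\mathcal R_N(\theta,b)\to0$, and it is absolutely normal if this holds for every $b$. Two bases are multiplicatively dependent if they have a common power, and in that case they have the same normal numbers (see \cite[Chapter 4]{Bu}).

By a theorem of Borel \cite{Bo} almost every real number is absolutely normal. The constructions of such numbers, from Sierpi\'nski \cite{Si} to the fast algorithms in \cite{BHS,LM}, select the digits step by step, testing the candidates against the various bases. For a single base $q$ there is a much simpler recipe, which goes back to Champernowne \cite{Ch} and to Copeland and Erd\H os \cite{CE}. Writing $\lf y\rf_q$ for the string of $q$-ary digits of $\lf y\rf$, one forms
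\begin{align*}
\sigma_q(f)&=0.\lf f(1)\rf_q\lf f(2)\rf_q\lf f(3)\rf_q\lf f(4)\rf_q\lf f(5)\rf_q\dots,\\
\tau_q(f)&=0.\lf f(2)\rf_q\lf f(3)\rf_q\lf f(5)\rf_q\lf f(7)\rf_q\lf f(11)\rf_q\dots,
\end{align*}
with the positive integers and the primes, respectively, as arguments.

The two papers just cited deal with $f(x)=x$. Normality of $\sigma_q(f)$ in base $q$ was proved for polynomials by Davenport and Erd\H os \cite{DE}, Schiffer \cite{Sf}, and Nakai and Shiokawa \cite{NS92}. In \cite{NS90} it was proved for pseudo-polynomials, that is, for sums
\begin{gather}\label{pseudo}
\alpha_1x^{\beta_1}+\cdots+\alpha_dx^{\beta_d}
\end{gather}
with positive leading coefficient and positive exponents that are not all integers. The corresponding results for $\tau_q(f)$ are due to Nakai and Shiokawa \cite{NS97}, Madritsch and Tichy \cite{MT}, and Madritsch \cite{Ma}, who covered all pseudo-polynomials with an error $\mathcal O((\log N)^{-1})$ in the block frequencies. Madritsch, Thuswaldner and Tichy \cite{MTT} treated both numbers for real entire functions of logarithmic order between $1$ and $4/3$.

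All of these theorems concern the base in which the number is written. It is a well-known open problem whether Champernowne's number is absolutely normal. To our knowledge there has been no $f$ in any of the above classes for which $\sigma_q(f)$ or $\tau_q(f)$ was known to be normal in even one base independent of $q$. Our first main result shows that, for entire functions, absolute normality is the rule.

\begin{thm}\label{thm:entire}
Let $\varrho>3$ and let $a_0,a_1,\ldots$ be positive reals with
\[
\exp(-\exp(j^{1/7}))\leq a_j\leq\exp(-j^{\varrho})
\]
for all large $j$. Let $\xi_0,\xi_1,\ldots$ be independent and uniformly distributed in $[1,2]$, and put $f(z)=\sum_{j\geq0}\xi_ja_jz^j$. Then almost surely $\sigma_q(f)$ and $\tau_q(f)$ are absolutely normal for every $q\geq2$. Moreover, almost surely,
\[
\mathcal R_N(\sigma_q(f),b)+\mathcal R_N(\tau_q(f),b)\ll_{f,q,b,A}(\log N)^{-A}
\]
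for all multiplicatively independent $q,b$ and all $A>0$.
\end{thm}

For $a_j=\exp(-j^5)$ the logarithmic order is $5/4$. Hence the numbers constructed in \cite{MTT} include absolutely normal ones.

Our second main result needs only finitely many generic constants.

\begin{thm}\label{thm:finite}
Let $1<\gamma<3/2$ and let $g\colon[1,\infty)\to[1,\infty)$ be non-decreasing with $\log g(x)\asymp(\log x)^\gamma$ for large $x$. Suppose that
\[
d>\max\left(\frac6{\gamma-1},\frac6{3-2\gamma}\right).
\]
Then for almost all $(\alpha_1,\ldots,\alpha_d,\beta_1,\ldots,\beta_d)\in(0,\infty)^{2d}$ the function
\[
f(x)=g(x)\left(\alpha_1x^{\beta_1}+\cdots+\alpha_dx^{\beta_d}\right)
\]
yields absolutely normal numbers $\sigma_q(f)$ and $\tau_q(f)$ for every $q\geq2$.
\end{thm}

Without the factor $g$ we do not reach normality. We can show, however, that the mean discrepancy becomes small very quickly as the degree grows.

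\begin{thm}\label{thm:poly}
Let $g$ be zero or of the form \eqref{pseudo} with positive coefficients, and put $f_\alpha(x)=g(x)+\alpha_1x+\cdots+\alpha_kx^k$. If $q$ and $b$ are multiplicatively independent, then
\[
\limsup_{N\to\infty}\int_{[1,2]^k}\mathcal R_N(\tau_q(f_\alpha),b)\,\mathrm d\alpha\leq C\exp(-ck^{1/6})
\]
with absolute constants $C,c>0$. The same holds for $\sigma_q(f_\alpha)$.
\end{thm}

\begin{rem}
These are metric results. They do not single out a particular $f$, and the problem for Champernowne's number remains open. The bound $3/2$ comes from Vinogradov's method, as in Karatsuba's theorem \cite{Ka} on the distribution of $\exp((\log n)^\gamma)$ modulo one.
\end{rem}

The closest earlier results on independent bases are those of Cassels \cite{Ca} and Schmidt \cite{Sc}, and their extensions by Host \cite{Hs} and by Hochman and Shmerkin \cite{HS}. They concern measures of positive dimension. More recently, normal numbers in sparse Cantor sets have been studied in \cite{BL,Z}, and Hochman \cite{Ho} has obtained dense orbits in independent bases for non-atomic invariant measures of entropy zero. Our families are of a different kind. If in Theorem~\ref{thm:finite} we fix the exponents and keep the coefficients bounded, then the first $n$ digits are determined by the position of $\alpha$ relative to $\exp(\mathcal O((\log n)^\gamma))$ hyperplanes in $\R^d$. The resulting set of numbers has Hausdorff dimension zero. Also, no digit can be chosen freely, since every tail of the sequence $\lf f(p)\rf$ determines $f$.

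The proof is organized as follows. In Section~\ref{sec:prelim} we state a central theorem, Theorem~\ref{thm:central}, and derive the three results from it. In Section~\ref{sec:part1} we reduce it to exponential integrals whose phases are linear combinations of the integers $\lf f(p)\rf$. The weights in these combinations are given by the $q$-ary digits of powers of $b$, about almost all of which we know nothing. In Section~\ref{sec:exp} we show that a few of the weights are large. We then find, whatever the other weights may be, many tiny shifts of the parameters that decorrelate the phase. Section~\ref{sec:part2} completes the proof by differencing along these shifts.

\section{Preliminaries}\label{sec:prelim}

From now on $(p_n)_{n\geq1}$ is either the sequence of positive integers or the sequence of primes. We use only that it is an increasing sequence of integers with $p_n\ll n\log 2n$ and $p_{2n}\sim2p_n$. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to the nearest integer, and $|\cdot|_\infty$ for the maximum norm.

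We fix multiplicatively independent bases $q$ and $b$, and reals $\gamma,\kappa$ with
\[
1<\gamma<\tfrac32,\qquad0<\kappa<1-\tfrac23\gamma.
\]
The number $N$ of $b$-ary digits is always large in terms of $q,b,\gamma,\kappa$. We put
\[
\omega=\log_qb,\qquad K=\lceil(1+\omega)N\rceil,\qquad J=\lf(\log N)^\gamma\rf.
\]
Let $d,D,Z$ be positive integers such that
\begin{gather}\label{R}
R:=20d^3D^3Z\leq(\log N)^\kappa,
\end{gather}
and let $r=C_0R$. Here $C_0$ is an even absolute constant, to be chosen in the proof of Proposition~\ref{prop:least}. In particular $r\leq\log N$ and $2^D\leq N^{1/8}$.

For $d\leq k\leq r$ we regard $\R^d$ as the span of the first $d$ coordinate vectors of $\R^k$. Given $F_n\geq0$ and $\lambda_n\in(0,\infty)^k$ for $n\geq1$, we set
\[
f_n(\alpha)=F_n+\lambda_n\cdot\alpha\qquad(\alpha\in\R^k),
\]
and for $\alpha\in[1,2]^k$ we consider the number
\[
\tau(\alpha)=0.\lf f_1(\alpha)\rf_q\lf f_2(\alpha)\rf_q\lf f_3(\alpha)\rf_q\dots.
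\]
Finally let $n_0\leq N^{1/2}$ be a positive integer. We call $u\in\R^d$ \emph{small} if
\[
|u|_\infty\leq N^{-5}\quad\text{and}\quad|\lambda_n\cdot u|\leq N^{-2}\text{ for all }n<n_0.
\]

\begin{thm}\label{thm:central}
Suppose that the following conditions hold.
\begin{itemize}
\item[(A)] For all $\alpha\in[1,2]^k$ we have $f_1(\alpha)\leq\cdots\leq f_K(\alpha)<q^J$.
\item[(B)] If $1\leq s\leq r$ and $n_0\leq n_1<\cdots<n_s\leq K$, then
\[
|h_1\lambda_{n_1}+\cdots+h_s\lambda_{n_s}|_\infty\geq N^{3r}
\]
for all integers $h_i$ with $0<|h_i|\leq N^{2r}$.
\item[(C)] If $u\in\R^d$ satisfies $|\lambda_n\cdot u|\leq N$ for $d$ distinct indices $n\leq K$ in an interval $[X,2X]$ with $X\geq N^{1/2}$, then $u$ is small.
\end{itemize}
Then for all integers $1\leq\nu\leq N$ we have, with an absolute implied constant,
\begin{gather}\label{central}
\int_{[1,2]^k}\Biggl|\frac1N\sum_{0\leq m<N}e(\nu b^m\tau(\alpha))\Biggr|^2\mathrm d\alpha\ll Z^{-d/2}+2^{-D/2}.
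\end{gather}
\end{thm}

Two lemmas prepare the deduction of the main results. The first treats the case where the parameters are coefficients of a polynomial.

\begin{lem}\label{lem:poly}
Let $d=D$, $Z=2$, $k=r$ and $\lambda_n=(c_jp_n^j)_{48r\leq j<49r}$, where $c_j\geq1/N$. If \eqref{R} and {\rm(A)} hold, then
\[
\int_{[1,2]^k}\mathcal R_N(\tau(\alpha),b)\,\mathrm d\alpha\ll2^{-D/5}
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Take $n_0=\lceil N^{1/8}\rceil$. Then $1+p_n\leq N^2$ for $n\leq K$, and $p_n\leq N^{1/4}$ for $n<n_0$.

To check (B), let $P(x)=\prod_{i=2}^s(x-p_{n_i})$. The absolute values of its coefficients sum to at most $N^{2r}$, and
\[
\Bigl|\sum_{i=1}^sh_ip_{n_i}^{48r}P(p_{n_i})\Bigr|=\left|h_1p_{n_1}^{48r}P(p_{n_1})\right|\geq N^{6r}.
\]
Hence $|\sum_ih_ip_{n_i}^j|\geq N^{4r}$ for some $48r\leq j<49r$, which gives (B).

To check (C), write $\lambda_n\cdot u=p_n^{48r}U(p_n)$, where $U$ has degree less than $d$. By assumption $|U|\leq N^{1-24r}$ at $d$ distinct integers in $[1,N^2)$. By Lagrange interpolation the absolute values of the coefficients of $U$ sum to at most $dN^{2d-2}N^{1-24r}\leq N^{-22r}$. Thus $|u|_\infty\leq N^{1-22r}$, and $|\lambda_n\cdot u|\leq N^{49r/4-22r}$ for $n<n_0$. So $u$ is small.

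The Erd\H os--Tur\'an inequality, Cauchy's inequality and \eqref{central} now bound the integral by $\mathcal O(2^{-D}+2^{-D/4}\sum_{\nu\leq2^D}\nu^{-1})$.
\end{proof}

The second lemma takes care of the bases that are dependent on $q$.

\begin{lem}\label{lem:q}
Let $X_n$ be reals with $\log X_n/\log n\to\infty$ and $\log X_n=o(n)$. Let $f_n$ be random variables with values in $[X_n/2,X_n]$, such that $\lf f_n\rf$ takes each value with probability at most $X_n^{-1+o(1)}$. Then almost surely $0.\lf f_1\rf_q\lf f_2\rf_q\dots$ is normal in base $q$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$ and $\ell\geq1$. Call an integer bad if the frequency of some block of length $\ell$ in its $q$-ary expansion differs from $q^{-\ell}$ by more than $\varepsilon$. By the lemma of Copeland and Erd\H os \cite{CE} there is $\delta>0$ such that at most $X^{1-\delta}$ integers up to $X$ are bad, once $X$ is large. So for large $n$ the integer $\lf f_n\rf$ is bad with probability at most $X_n^{-\delta/2}\leq n^{-2}$. Almost surely this happens only finitely often. The lengths of the expansions tend to infinity and are $o(n)$. Hence neither the junctions between them nor an incomplete last expansion affect the limiting frequencies.
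\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
There are countably many pairs $(q,b)$, so we may fix one. Let $\tau$ denote $\sigma_q(f)$ or $\tau_q(f)$. The upper bound for $a_j$ gives
\[
\log f(x)\ll(\log x)^{\varrho/(\varrho-1)}
\]
for large $x$, uniformly in the $\xi_j$.

Put $X_n=2\sum_ja_jp_n^j$. This grows faster than any power of $n$. The terms with $j>\log p_n$ contribute $\mathcal O(1)$, so the largest term is $\gg X_n/\log p_n$. Integrating first over the corresponding $\xi_j$, we see that Lemma~\ref{lem:q} applies to $f_n=f(p_n)$. This settles the bases dependent on $q$.

Now let $b$ be independent of $q$. Choose $\gamma$ with $\varrho/(\varrho-1)<\gamma<3/2$, and any permissible $\kappa$. Let $Z=2$ and $d=D=\lfloor(\log\log N)^{11/10}\rfloor$. Then $r\asymp(\log\log N)^{6.6}$, so that \eqref{R} holds and $a_j\geq1/N$ for $48r\leq j<49r$ when $N$ is large. We condition on all $\xi_j$ outside this range and collect their terms in $F_n$. Condition (A) holds, and Lemma~\ref{lem:poly} gives
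\[
\E\,\mathcal R_N(\tau,b)\ll2^{-D/5}.
\]
This decays faster than any power of $\log N$. Given $A>0$, put $N_i=\lfloor\exp(i^{1/(A+1)})\rfloor$. The series $\sum_i(\log N_i)^A\mathcal R_{N_i}(\tau,b)$ has finite expectation, so it converges almost surely. For $N_i\leq N<N_{i+1}$ we obtain
\[
\mathcal R_N(\tau,b)\leq\mathcal R_{N_i}(\tau,b)+\frac{N_{i+1}-N_i}{N_i}\ll(\log N)^{-A}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We may assume that the $\beta_j$ are distinct. Covering $(0,\infty)^d$ by countably many boxes, we may also write the coefficients as $c_j\alpha_j$, with fixed $c_j>0$ and $\alpha\in[1,2]^d$. Thus
\[
k=d,\qquad F_n=0,\qquad\lambda_n=\bigl(c_jg(p_n)p_n^{\beta_j}\bigr)_{1\leq j\leq d}.
\]
Lemma~\ref{lem:q} applies with $X_n=f_n(2,\ldots,2)$, because $|\lambda_n|_\infty\geq X_n/2d$. It remains to treat a base $b$ independent of $q$.

By the assumption on $d$ we can choose $\kappa_1$ and $\kappa$ with
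\[
\frac2d<\kappa_1<\kappa<\min\left(\frac{\gamma-1}3,1-\frac{2\gamma}3\right).
\]
We use Theorem~\ref{thm:central} with a slightly larger number in place of $\gamma$, and with $Z=\lf(\log N)^{\kappa_1}\rf$ and $D=\lfloor(\log\log N)^2\rfloor$. Then \eqref{R} and (A) hold for large $N$. Put $G=g(N^{1/2})$ and $n_0=\lceil N^\varepsilon\rceil$, where $\varepsilon\in(0,\frac12)$ is so small that $g(p_n)\leq G^{1/2}$ for $n<n_0$ and large $N$. We shall twice use a consequence of Rolle's theorem: a non-trivial real linear combination of $s$ distinct real exponentials has fewer than $s$ real zeros, counted with multiplicity.

We first verify (C). Let $n_1<\cdots<n_d$ be the indices in question and put $x_i=\log(p_{n_i}/p_{n_1})\in[0,1]$. Then
\[
\Bigl|\sum_{j=1}^du_jc_jp_{n_1}^{\beta_j}e^{\beta_jx_i}\Bigr|\leq\frac NG\qquad(1\leq i\leq d).
\]
The quotient $\det(e^{\beta_jx_i})/\prod_{i<l}(x_l-x_i)$ is a determinant of divided differences. It extends continuously to $[0,1]^d$, where by the above fact it has no zero. Since $|x_i-x_l|\geq N^{-2}$ for $i\neq l$, Cramer's rule gives $|u|_\infty\ll N^{1+d^2}/G$. Hence $|\lambda_n\cdot u|\leq N^{\mathcal O(1)}G^{-1/2}$ for $n<n_0$. As $G$ exceeds every power of $N$, condition (C) holds for large $N$.

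Next we show that, for almost all $\beta_1$, condition (B) holds for large $N$. Given $s$, $n_i$ and $h_i$ as in (B), let
\[
E(\beta)=\sum_{i=1}^sh_ig(p_{n_i})p_{n_i}^\beta,\qquad Y=N^{-8}g(n_0)^{1/r}.
\]
Since $3\kappa<\gamma-1$, we have $Y\geq N^{4r^2}$ for large $N$. Apply to $E$ the operator $\prod_{i=2}^s(\frac{\mathrm d}{\mathrm d\beta}-\log p_{n_i})$, whose coefficients have absolute sum at most $N^r$. For $\beta>0$ the result has modulus at least $g(n_0)N^{-2r}$. Therefore
\[
\max_{0\leq j<r}|E^{(j)}(\beta)|\geq g(n_0)N^{-3r}>N^{4r}Y^r.
\]
If $|E(\beta)|\leq N^{4r}$, it follows that for some $j<r$
\[
|E^{(j)}(\beta)|\leq N^{4r}Y^j\quad\text{and}\quad|E^{(j+1)}(\beta)|>N^{4r}Y^{j+1}.
\]
For each $j$ these inequalities define a union of $\mathcal O(r)$ intervals, each of length at most $2/Y$. There are at most $N^{3r^2}$ choices for $s$, the $n_i$ and the $h_i$. So, outside a set of $\beta_1>0$ of measure $\mathcal O(r^2N^{-r^2})$, all the sums $E(\beta_1)$ exceed $N^{4r}$ in modulus. The Borel--Cantelli lemma gives the claim.

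For such exponents the integral in \eqref{central} is $\mathcal O((\log N)^{-\kappa_1d/2})$, and $\kappa_1d/2>1$. After division by $N$ this is summable. By the criterion of Davenport, Erd\H os and LeVeque \cite{DEL}, the sequence $(b^m\tau(\alpha))_m$ is uniformly distributed modulo one for almost all $\alpha$. Fubini's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We may assume that the degree $k$ is large. Let $Z=2$, and let $d=D$ be the largest integer for which $49r\leq k$. Then $D\asymp k^{1/6}$. Fix all $\alpha_j$ except those with $48r\leq j<49r$. For $\gamma=5/4$, $\kappa=1/7$ and large $N$, both \eqref{R} and (A) hold, uniformly in the fixed coefficients. Now apply Lemma~\ref{lem:poly} with $c_j=1$.
\end{proof}

The rest of the paper is devoted to Theorem~\ref{thm:central}, whose hypotheses we assume from here on.

\section{Proof of Theorem \ref{thm:central}, Part I}\label{sec:part1}

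Let $\ell_n\geq1$ be the number of $q$-ary digits of $\lf f_n(\alpha)\rf$ and put $L_n=\ell_1+\cdots+\ell_n$. Then
\[
\tau(\alpha)=\sum_{n\leq K}\lf f_n(\alpha)\rf q^{-L_n}+\mathcal O(q^{-K}),
\]
and $\ell_1\leq\cdots\leq\ell_K\leq J$ by (A).

The positions $L_n$ depend on $\alpha$. To freeze them, we divide $[1,2]^k$ into closed cubes of side $N^{-2}$. We call a cube \emph{good} if none of $f_1,\ldots,f_K$ equals a power of $q$ anywhere on it. On a good cube $L_1,\ldots,L_K$ are constant.

The values of $f_n$ on $[1,2]^k$ differ by a factor of at most $2$, so they include at most two powers of $q$. On a cube meeting the hyperplane $f_n=q^j$ we have $|f_n-q^j|\leq k|\lambda_n|_\infty N^{-2}$. This inequality defines a subset of $[1,2]^k$ of measure at most $2kN^{-2}$. The cubes that are not good therefore have total measure at most $4kKN^{-2}\leq2^{-D}$.

Let $Q$ be a good cube, and write $\E_Q$ for the mean over $\alpha\in Q$. For $0\leq m,m'<N$ define the weights $\vartheta_n\in(-\frac12,\frac12]$ by
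\begin{gather}\label{weights}
\vartheta_n\equiv\nu(b^m-b^{m'})q^{-L_n}\pmod1\qquad(n\leq K).
\end{gather}
Keeping these weights fixed, we put
\[
\Phi(\alpha)=\Phi_{Q,m,m'}(\alpha)=\sum_{n\leq K}\vartheta_n\lf f_n(\alpha)\rf\qquad(\alpha\in\R^k).
\]
Since $\nu b^Nq^{-K}\leq Nq^{-N}$, for $\alpha\in Q$ we have
\[
e\bigl(\nu(b^m-b^{m'})\tau(\alpha)\bigr)=e(\Phi(\alpha))+\mathcal O(N^{-1}).
\]
We expand the square in \eqref{central}, use the symmetry between $m$ and $m'$, and estimate the pairs with $|m-m'|<N^{1/2}$ trivially. This shows that the integral in \eqref{central} is
\begin{gather}\label{reduction}
\ll2^{-D}+\max_{Q\text{ good}}\frac1{N^2}\sum_{0\leq m<N}\ \sum_{0\leq m'\leq m-N^{1/2}}\left|\E_Q\,e(\Phi_{Q,m,m'})\right|.
\end{gather}

\section{Exponential sum estimates}\label{sec:exp}

We fix a good cube $Q$ and an integer $1\leq\nu\leq N$. First we use the most significant digits of $\nu b^m$ to find some large weights. Then we study how a small shift of $\alpha$ acts on the least significant digits of the numbers $\lf f_n\rf$. Finally we choose the shifts.

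\subsection{Most significant digits}
The independence of $q$ and $b$ enters only through the following statement.

\begin{prop}\label{prop:most}
For all but at most $2^{-D}N$ integers $0\leq m<N$ there is a set $\mathcal T$ of at least $200R$ indices $n\leq K$, contained in an interval $[X,2X]$ with $X\geq N^{1/2}$, such that the weights \eqref{weights} satisfy
\[
|\vartheta_n|\geq\frac1{11}\qquad(n\in\mathcal T,\ 0\leq m'\leq m-N^{1/2}).
\]
\end{prop}

For this we have to reach a depth of almost $(\log N)^{3/2}$ digits. The use of Vinogradov's method for such a purpose is known from the study of the last digits of powers; see Korobov \cite{Ko} and Kerr, M\'erai and Shparlinski \cite{KMS}. We need it in the following form.

\begin{lem}[{\cite[Theorem 8.25]{IK}}]\label{lem:vin}
Let $X\geq2$, $F\geq X^4$ and $A\geq1$. Let $\phi$ be a smooth real function on $[X,2X]$ with
\[
A^{-j^3}F\leq\frac{x^j}{j!}|\phi^{(j)}(x)|\leq A^{j^3}F
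\]
for all $j\geq1$ and $x\in[X,2X]$. Then for $X'\leq2X$
\[
\sum_{X<x\leq X'}e(\phi(x))\ll_AX\exp\left(-c\frac{(\log X)^3}{(\log F)^2}\right),
\]
where $c>0$ is absolute.
\end{lem}

\begin{lem}\label{lem:powers}
There is $c=c(q,b)>0$ such that for all real $t$ with $|t|\geq N$
\[
\frac1N\sum_{0\leq m<N}e\bigl(tq^{\{\omega m\}}\bigr)\ll_{q,b}\exp\left(-c\frac{(\log N)^3}{(\log|t|)^2}\right).
\]
\end{lem}

\begin{proof}
By Baker's theorem \cite[Theorem 3.1]{Ba} there is $\mu\geq1$ with $\|s\omega\|\gg s^{-\mu}$ for all integers $s\geq1$. Let $\delta=1/(5\mu)$. Dirichlet's theorem provides $1\leq s\leq N^\delta$ such that $\eta=\|s\omega\|$ satisfies
\[
N^{-1/5}\ll\eta\leq N^{-\delta}.
\]
In each residue class modulo $s$, the integers $0\leq m<N$ split into at most $\eta N/s+2$ runs along which $\{\omega m\}$ is an arithmetic progression of difference $\pm\eta$. In total there are $\mathcal O(\eta N)$ runs, each with at most $X=\lceil1/\eta\rceil$ terms.

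After reversing its order if necessary, the sum over a run has the form $\sum_{X<x\leq X'}e(\phi(x))$, where $X'\leq2X$, $\phi(x)=t'q^{\eta x}$ and $|t'|\asymp|t|$. On $[X,2X]$ we have $1\leq\eta x\leq4$ and
\[
\frac{x^j}{j!}|\phi^{(j)}(x)|=|\phi(x)|\frac{(\eta x\log q)^j}{j!}.
\]
So Lemma~\ref{lem:vin} applies with $F=|t|\geq X^4$ and $A=A(q)$. Since $X\geq N^\delta$, summing over the runs proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:most}]
Fix $\kappa'$ with $\kappa<\kappa'<1-\frac23\gamma$, and put $T=\lfloor(\log N)^{\kappa'}\rfloor$ and $W=3JT$. There are at most $J$ indices $n<K$ with $\ell_n\neq\ell_{n+1}$. We discard those $m$ for which $|\omega m-L_n|\leq W$ for such an index, and also those with $m\leq N^{3/4}$. This removes at most $2N^{3/4}$ values.

For any remaining $m$, the positions $L_n$ in $[\omega m-W,\omega m]$ are all the integers of this interval in one residue class modulo some $\ell\leq J$. Let $\lf\omega m\rf-a$ be the largest of them, so that $0\leq a<J$, and let $s$ be a multiple of $\ell$ in $[J,2J)$. Then the numbers
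\[
\lf\omega m\rf-a-is\qquad(1\leq i\leq T)
\]
are among the $L_n$. The corresponding indices $n$ exceed $N^{2/3}$ and differ by at most $W$, so they lie in an interval of the required form. At these positions $\nu b^mq^{-L_n}$ takes the values
\[
y_i(m)=\nu q^{\{\omega m\}+a+is}.
\]

Now fix one of the $J^2$ possible pairs $(a,s)$, and define $y_i(m)$ by this formula for all $0\leq m<N$. We expand the Riesz product
\[
\Pi(m)=\prod_{i=1}^T\left(1+\tfrac12\cos2\pi y_i(m)\right).
\]
It equals $1$ plus a linear combination of terms $e(tq^{\{\omega m\}})$, with coefficients summing to at most $(3/2)^T$. Here $t=\nu q^a\sum_i\epsilon_iq^{is}$ with $\epsilon_i\in\{-1,0,1\}$ not all zero, so that $N\leq q^J\leq|t|\leq q^{4JT}$. By the choice of $\kappa'$ we have $T=o((\log N)^3/(JT)^2)$. Lemma~\ref{lem:powers} therefore gives $\sum_{m<N}\Pi(m)\leq2N$.

If fewer than $T/4$ of the numbers $\|y_i(m)\|$ are at least $1/10$, then
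\[
\Pi(m)\geq1.4^{3T/4}\,2^{-T/4}\geq1.08^T.
\]
Taking all pairs $(a,s)$ into account, this happens for at most $2J^2\,1.08^{-T}N$ values of $m$, and we discard them too. Since $D\leq R=o(T)$, we have discarded at most $2^{-D}N$ values in all.

For every other $m$ we have found at least $T/4\geq200R$ indices with $\|\nu b^mq^{-L_n}\|\geq1/10$. For these indices and $m'\leq m-N^{1/2}$ we also have $\nu b^{m'}q^{-L_n}\leq Nq^Wb^{-\sqrt N}<1/110$. The proposition follows.
\end{proof}

\subsection{Least significant digits}
We measure the effect of a shift $v\in\R^d$ on the phase $\Phi$ by
\[
V(v)=\sum_{n_0\leq n\leq K}\vartheta_n^2\,\|\lambda_n\cdot v\|.
\]
A shift decorrelates the phase if this quantity is large, but not too large.

\begin{prop}\label{prop:least}
Let $v\in\R^d$ be small and suppose that $D\leq V(v)\leq R$. Then, with an absolute implied constant,
\[
\E_Q\,e\bigl(\Phi(\alpha+v)-\Phi(\alpha)\bigr)\ll2^{-D}.
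\]
\end{prop}

The upper bound for $V(v)$ allows us to work with limited independence and the method of moments. A related device, sampling at a density adapted to the test, appears in the construction of small-bias spaces by Naor and Naor \cite{NN}.

\begin{lem}\label{lem:indep}
For $n_0\leq n\leq K$ let $Y_n$ be the indicator of the event that $\{f_n(\alpha)\}$ lies in a given subinterval of $[0,1)$ of length $y_n$. Then for any $s\leq r$ distinct indices
\[
\left|\E_Q\,Y_{n_1}\cdots Y_{n_s}-y_{n_1}\cdots y_{n_s}\right|\leq N^{-3r/2}.
\]
\end{lem}

\begin{proof}
Let $H=N^{2r}$, and let $h_1,\ldots,h_s$ be integers of modulus at most $H$, not all zero. By (B) some coordinate of $\sum_ih_i\lambda_{n_i}$ has modulus at least $N^{3r}$. Integration over that coordinate gives $|\E_Q\,e(\sum_ih_if_{n_i})|\leq N^{2-3r}$. By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, the difference in question is at most
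\[
\left(\frac32\right)^s\left(\frac2H+(3+2\log H)^sN^{2-3r}\right).
\]
Since $20\leq r\leq\log N$, this is at most $N^{-3r/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:least}]
Write $\lambda_n\cdot v=m_n+\epsilon_ny_n$, where $m_n$ is an integer, $\epsilon_n=\pm1$ and $y_n=\|\lambda_n\cdot v\|$. Then
\[
\lf f_n(\alpha+v)\rf-\lf f_n(\alpha)\rf=m_n+\epsilon_nY_n,
\]
where $Y_n$ indicates that $\{f_n(\alpha)\}$ lies in an interval of length $y_n$.

Consider first $n<n_0$. If all coordinates of $\alpha\in Q$ but a suitable one are fixed, then $f_n(\alpha)$ is uniformly distributed in an interval of length $N^{-2}|\lambda_n|_\infty$. As $v$ is small, we obtain
\[
\E_QY_n\leq y_n+\frac{N^2y_n}{|\lambda_n|_\infty}\leq N^{-2}+dN^{-3}.
\]
So these indices contribute an error $\mathcal O(N^{-1})$, and it suffices to bound $\E_Q\,e(\Delta)$, where
\[
\Delta=\sum_{n_0\leq n\leq K}\epsilon_n\vartheta_n(Y_n-y_n).
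\]

Let $\Delta^*$ be the same sum with the $Y_n$ replaced by independent Bernoulli variables of mean $y_n$. For $j\leq r$ the power $\Delta^j$ is a polynomial of degree at most $r$ in the $Y_n$, whose coefficients have absolute sum at most $K^r$. Lemma~\ref{lem:indep} yields
\[
\left|\E_Q\Delta^j-\E(\Delta^*)^j\right|\leq K^rN^{-3r/2}\leq N^{-1}.
\]
Since $r$ is even, Taylor's formula with remainder of order $r$ gives
\begin{gather}\label{taylor}
\left|\E_Q\,e(\Delta)-\E\,e(\Delta^*)\right|\leq\frac{e^{2\pi}}N+2\,\E\frac{(2\pi\Delta^*)^r}{r!}
\leq\frac{e^{2\pi}}N+2^{1-r}\,\E\cosh(4\pi\Delta^*).
\end{gather}
The summands of $\Delta^*$ are independent, have mean zero and modulus at most $1/2$, and their variances sum to at most $V(v)\leq R$. Hence $\E\exp(\pm4\pi\Delta^*)\leq\exp(C_1R)$ with an absolute constant $C_1$. We now choose $C_0$ to be an even integer with $C_0\geq2C_1+1$. Then the right side of \eqref{taylor} is $\mathcal O(N^{-1}+2^{-R})$.

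Finally, since $y_n\leq1/2$ and $\sin^2\pi\vartheta_n\geq4\vartheta_n^2$,
\[
\left|\E\,e(\Delta^*)\right|^2=\prod_{n_0\leq n\leq K}\left(1-4y_n(1-y_n)\sin^2\pi\vartheta_n\right)\leq e^{-8V(v)}\leq e^{-8D}.\qedhere
\]
\end{proof}

\subsection{The choice of the shifts}
We need a large set all of whose non-zero differences satisfy the hypotheses of Proposition~\ref{prop:least}. If $V$ were a norm, a piece of a lattice would do. The difficulty is that $\|\lambda_n\cdot v\|$ is periodic, and that the weights outside $\mathcal T$ are unknown.

\begin{prop}\label{prop:shifts}
Suppose that $|\vartheta_n|\geq1/11$ on a set $\mathcal T$ as in Proposition~\ref{prop:most}. Then there is a finite set $\mathcal U\subset\R^d$ of at least $\min(Z^d,2^D)$ small vectors such that, for distinct $u,u'\in\mathcal U$, the difference $u-u'$ is small and
\[
D\leq V(u-u')\leq R.
\]
\end{prop}

We use Auerbach's lemma: every norm on $\R^d$ admits a basis $e_1,\ldots,e_d$ of unit vectors such that $\sum_it_ie_i$ always has norm at least $\max_i|t_i|$. It suffices to take unit vectors with the largest possible determinant.

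\begin{proof}[Proof of Proposition \ref{prop:shifts}]
All indices $n$ in this proof lie in $[n_0,K]$. For a set $S$ of indices put
\[
w(S)=\sum_{n\in S}\vartheta_n^2,\qquad|u|_S=\sum_{n\notin S}\vartheta_n^2\,|\lambda_n\cdot u|\quad(u\in\R^d).
\]
Clearly
\begin{gather}\label{Vupper}
V(u)\leq w(S)+|u|_S.
\end{gather}
If $w(S)\leq R$, then $\mathcal T\setminus S$ has at least $79R\geq d$ elements, and for each of them $|\lambda_n\cdot u|\leq121|u|_S$. So (C) shows that
\begin{gather}\label{small}
w(S)\leq R\text{ and }|u|_S\leq R\quad\Longrightarrow\quad u\text{ is small}.
\end{gather}
In particular $|\cdot|_S$ is a norm whenever $w(S)\leq R$.

Put $A=dDZ$ and $B=16d^2DA$. For $w(S)\leq R$, call an index $n\notin S$ \emph{exposed} if $|\lambda_n\cdot u|>1/2$ for some $u$ with $|u|_S\leq A$. If $e_1,\ldots,e_d$ is an Auerbach basis for $|\cdot|_S$, then every exposed index satisfies
\begin{gather}\label{exposed}
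\sum_{i=1}^d|\lambda_n\cdot e_i|>\frac1{2A}.
\end{gather}
Multiplying by $\vartheta_n^2$ and summing, we see that the set $S'$ of exposed indices has $w(S')\leq2A\sum_i|e_i|_S=2dA$.

We start with $S=S_0=\emptyset$ and repeatedly add to $S$ all indices that are currently exposed. Whenever $w(S)$ has grown by at least $B$ since the last recorded set $S_{j-1}$, we record the current set as $S_j$. We stop when no index is exposed, or when $S_D$ has been recorded. The process terminates, and throughout
\begin{gather}\label{wS}
w(S)\leq D(B+2dA)\leq18d^3D^3Z=\tfrac9{10}R.
\end{gather}

\smallskip
\noindent\textbf{Case 1.} We stop at a set $S$ with no exposed index. Let $e_1,\ldots,e_d$ be an Auerbach basis for $|\cdot|_S$, and put
\[
\mathcal U=\Bigl\{D\sum_{i=1}^dt_ie_i\colon t_i\in\{0,\ldots,Z-1\}\Bigr\}.
\]
This set has $Z^d$ elements. They and their differences have norm at most $A\leq R/20$, so they are small by \eqref{small}. For a non-zero difference $v$ we have $|\lambda_n\cdot v|\leq1/2$ for all $n\notin S$. Hence $V(v)\geq|v|_S\geq D$, while $V(v)\leq R$ by \eqref{Vupper} and \eqref{wS}.

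\smallskip
\noindent\textbf{Case 2.} We record $S_1\subset\cdots\subset S_D$. Then $G_j=S_j\setminus S_{j-1}$ satisfies $w(G_j)\geq B$. Fix $j$, and let $e_1,\ldots,e_d$ be an Auerbach basis for $|\cdot|_{S_j}$. Each $n\in G_j$ was exposed for some $S\subset S_j$. Since $|\cdot|_{S_j}\leq|\cdot|_S$, inequality \eqref{exposed} holds for the present basis as well.

Let $u=dA\sum_it_ie_i$, with the $t_i$ independent and uniformly distributed in $[-1,1]$. For $n\in G_j$, a suitable single $t_i$ moves $\lambda_n\cdot u$ uniformly over an interval of length at least $1$. So the mean of $\|\lambda_n\cdot u\|$ is at least $1/8$. Consequently there is a vector $u^{(j)}$ with
\[
|u^{(j)}|_{S_j}\leq d^2A\qquad\text{and}\qquad\sum_{n\in G_j}\vartheta_n^2\,\|\lambda_n\cdot u^{(j)}\|\geq\frac B8=2d^2DA.
\]
For $i<j$ the sets $G_j$ and $S_i$ are disjoint, and therefore
\[
\sum_{n\in G_j}\vartheta_n^2\,\|\lambda_n\cdot u^{(i)}\|\leq|u^{(i)}|_{S_i}\leq d^2A.
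\]

Let $\mathcal U$ consist of all subset sums of $u^{(1)},\ldots,u^{(D)}$. The sums over two different subsets have a difference of the form
\[
v=\pm u^{(j)}+\sum_{i<j}\epsilon_iu^{(i)},\qquad\epsilon_i\in\{-1,0,1\}.
\]
Keeping only the indices in $G_j$, we find $V(v)\geq2d^2DA-Dd^2A\geq D$. In particular $\mathcal U$ has $2^D$ elements. These elements and their differences have $|\cdot|_{S_D}$-norm at most $Dd^2A\leq R/20$. The remaining assertions follow from \eqref{Vupper}, \eqref{small} and \eqref{wS}.
\end{proof}

\section{Proof of Theorem \ref{thm:central}, Part II}\label{sec:part2}

We return to \eqref{reduction} and fix a good cube $Q$. The exceptional integers $m$ of Proposition~\ref{prop:most} contribute at most $2^{-D}$. For any other $m$ and any $m'\leq m-N^{1/2}$, let $\Phi=\Phi_{Q,m,m'}$ and let $\mathcal U$ be the set given by Proposition~\ref{prop:shifts}.

Translating $Q$ by a small vector changes the mean of a function bounded by $1$ by $\mathcal O(dN^{-3})$. Hence
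\[
\E_Q\,e(\Phi)=\E_Q\frac1{|\mathcal U|}\sum_{u\in\mathcal U}e(\Phi(\alpha+u))+\mathcal O(N^{-1}).
\]
Cauchy's inequality and a second translation give
\[
\left|\E_Q\,e(\Phi)\right|^2\leq\frac1{|\mathcal U|^2}\sum_{u,u'\in\mathcal U}\left|\E_Q\,e\bigl(\Phi(\alpha+u-u')-\Phi(\alpha)\bigr)\right|+\mathcal O(N^{-1}).
\]
The terms with $u=u'$ contribute $1/|\mathcal U|$, and Proposition~\ref{prop:least} applies to all the others. We conclude that
\[
\left|\E_Q\,e(\Phi)\right|^2\ll Z^{-d}+2^{-D}
\]
with an absolute implied constant. Inserting this into \eqref{reduction} yields \eqref{central}, and Theorem~\ref{thm:central} is proved.\qed

\end{document}
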